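\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{Reflective quotients associated to the quadratic forms\\ $-dx_0^2+x_1^2+\ldots+x_n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every positive integer $d$ and every $n\ge6$ we decide whether the group of units of $-dx_0^2+x_1^2+\ldots+x_n^2$, taken modulo reflections, is finite, is infinite and virtually cyclic, or contains a non-abelian free group. The first two cases occur for sixteen values of $d$. For $d=3$ the quotient is a triangle group when $14\le n\le17$, and it contains $\Z^2$ when $n\ge18$.
\end{abstract}

\section{Introduction}

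The study of hyperbolic reflection groups through quadratic forms goes back to Vinberg \cite{V72}. Let $L_{d,n}$ be the lattice of the form
\[-dx_0^2+x_1^2+\ldots+x_n^2,\qquad d\ge1,\ n\ge2,\]
and let $\Theta_{d,n}$ be the group of its automorphisms which preserve the two halves of the light cone. We have $\Theta_{d,n}=\Gamma_{d,n}\rtimes H_{d,n}$, where $\Gamma_{d,n}$ is generated by all the reflections and $H_{d,n}$ is the stabiliser of its fundamental polyhedron. The group $H_{d,n}$ is the \emph{reflective quotient}. The form is \emph{reflective} if this group is finite, and \emph{quasi-reflective} if it is infinite and fixes an isotropic vector.

Reflectivity was settled for $d=1,2$ by Vinberg and Kaplinskaya \cite{V72,V75,VK}. Mcleod \cite{M11} proved that for $d=3$ the form is reflective exactly when $n\le13$. Prime $d$ were treated by Mark \cite{Mark}, and square-free $d$ in Mcleod's thesis \cite{M13}, which also identifies some quasi-reflective forms in the family. There are classifications of general reflective lattices for $n\le5$; see \cite{A12,SW,T} and the survey \cite{Bel}. For $n\ge6$, Scharlau and Kirschmer \cite{SK} list the strongly square-free reflective lattices whose determinant has no prime factor above $19$.

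Less is known about the quotient once it is infinite. Borcherds \cite{B87} described $H_{1,n}$ for $n\le23$. Meiri \cite{Mei} showed that the quotient of any integral form contains a non-abelian free group when $n\ge92$. In this paper we allow arbitrary $d$, and we find the exact dimension in which free subgroups appear.

\begin{theorem}\label{main}
Suppose that $d$ appears in Table~\ref{answer}. Then $H_{d,n}$ is finite for $2\le n\le r(d)$. For $r(d)<n\le q(d)$ the form is quasi-reflective and $H_{d,n}$ is virtually infinite cyclic. For $n>q(d)$ the group $H_{d,n}$ contains a non-abelian free group.

For every other positive integer $d$, the group $H_{d,n}$ contains a non-abelian free group for all $n\ge6$.
\end{theorem}

\begin{table}[h]
\centering
\caption{The thresholds in Theorem~\ref{main}.}\label{answer}
\begin{tabular}{c|cccccccccccccccc}
$d$&1&2&3&4&5&6&7&8&9&10&11&12&15&16&20&24\\\hline
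$r(d)$&19&14&13&12&8&9&3&9&5&6&4&8&5&4&5&6\\
$q(d)$&19&16&15&14&10&11&8&11&8&8&7&10&8&6&7&8
\end{tabular}
\end{table}

For the forms of \cite{M11} we can say more. Write $T(a,b,c)$ for the group generated by the reflections in the sides of a triangle with angles $\pi/a,\pi/b,\pi/c$.

\begin{theorem}\label{three}
We have
\[H_{3,14}\cong H_{3,15}\cong T(2,2,\infty)=D_\infty\times\Z_2,\qquad H_{3,16}\cong T(2,4,\infty),\qquad H_{3,17}\cong T(2,4,6),\]
and $H_{3,n}$ contains $\Z^2$ for $n\ge18$. Thus $H_{3,n}$ is finite if and only if $n\le13$, amenable if and only if $n\le15$, virtually free if and only if $n\le16$, and word-hyperbolic if and only if $n\le17$.
\end{theorem}

The values $r(d)$ for square-free $d$ are not claimed as new. For $d$ outside Table~\ref{answer} we do not treat $n\le5$, and we do not identify $H_{3,n}$ for $n\ge18$. Apart from six published Coxeter diagrams, the proofs use only calculations that can be done by hand.

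Section~\ref{background} describes the roots and isotropic vectors of $L_{d,n}$. Section~\ref{criteria} gives criteria for deciding whether the reflective quotient is elementary. In Section~\ref{results} we apply them to prove Theorem~\ref{three} and the part of Theorem~\ref{main} with $n\le q(d)$. Section~\ref{nomore} produces the free subgroups.

\section{Background}\label{background}

We drop the indices $d,n$ when they are clear, and write $P$ for the fundamental polyhedron of $\Gamma$ and $v_0,\ldots,v_n$ for the standard basis. The \emph{norm} of $v$ is $(v,v)$, and $U$ is the even unimodular hyperbolic plane. For the definite lattices used below we refer to \cite[Chapters 4 and 16]{CS}.

An odd lattice of signature $(n,1)$, $n\ge2$, with cyclic discriminant group is determined by its discriminant bilinear form; see \cite[\S1.16]{N} and \cite[Chapter 15]{CS}. Hence $L\cong\langle-d\rangle\oplus\Lambda$ for any odd positive definite unimodular lattice $\Lambda$ of rank $n$. We write its vectors as $(x;u)$ with $u\in\Lambda$.

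A \emph{root} is a primitive vector of positive norm whose reflection preserves $L$. Write its norm as $\epsilon a$, with $\epsilon=1$ if the norm is odd and $\epsilon=2$ if it is even, and call $a$ the \emph{level}. The crystallographic condition shows that the root has the form
\begin{equation}\label{root}
(x;ay),\qquad d=ab,\qquad \gcd(a,x)=1,\qquad a|y|^2-bx^2=\epsilon .
\end{equation}
A root is \emph{short} if $a=1$ and \emph{long} otherwise.

\begin{lemma}[cf.\ {\cite[Proposition 3.1]{Mark}}]\label{mono}
The group $H_{d,n}$ embeds in $H_{d,n+1}$, acting trivially on $v_{n+1}$. If $H_{d,n}$ contains a non-abelian free group, then so does $H_{4d,n}$.
\end{lemma}

\begin{proof}
If a mirror crosses $v_{n+1}^\perp$, then its root satisfies $a^2y_{n+1}^2<\epsilon a$. So either $y_{n+1}=0$, or the root has norm $2$ and $y_{n+1}=\pm1$. In both cases it projects to a root of $L_{d,n}$. Thus $P_{d,n}$ is a facet of $P_{d,n+1}$, which gives the embedding.

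Next, $L_{d,n}/L_{4d,n}$ is the only subgroup of order $2$ in the discriminant group of $L_{4d,n}$. Hence $\Theta_{4d,n}$ is a subgroup of finite index in $\Theta_{d,n}$, and $H_{4d,n}$ maps onto a subgroup of finite index in $H_{d,n}$.
\end{proof}

Let $z$ be a primitive isotropic vector pointing into the future, and put $K=z^\perp/\Z z$. The \emph{corank} of $z$ is the codimension in $K\otimes\Q$ of the span of the roots orthogonal to $z$. We call $z$ \emph{good} if its corank is zero and \emph{bad} otherwise.

The following standard facts come from the action of the stabiliser of $z$ on a horosphere (cf.\ \cite{V75}). Every $z$ is $\Gamma$-equivalent to a vector in the closure $\overline P$. Two such vectors in $\overline P$ which are $\Theta$-equivalent are $H$-equivalent. If $z\in\overline P$ has corank $c$, then its stabiliser in $H$ is virtually $\Z^c$.

A discrete group is \emph{elementary} if its limit set is finite. Otherwise its limit set is uncountable and it contains a non-abelian free group. If $H$ is elementary and $z\in\overline P$ is bad, then $H$ fixes $z$ and has no other limit point. In particular, two distinct bad vectors in $\overline P$ force a free subgroup.

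Our isotropic vectors will be $z=(1;w)$ with $w\in\Lambda$ of norm $d$, and we call $w$ good or bad along with $z$. Here $K=w^\perp\cap\Lambda$. The root \eqref{root}, if orthogonal to $z$, has image $ay-xw\in K$, and every vector of norm $1$ or $2$ in $K$ is the image of a short root. By Lemma~\ref{mono}, a bad vector stays bad when zero coordinates are appended.

\begin{lemma}\label{chamber}
Let $\Lambda=\Z^n$, and let $P$ contain $v_0$ and lie in the region $x_1\ge\ldots\ge x_n\ge0$. If $|w|^2=d$ and $w_1\ge\ldots\ge w_n\ge0$, then $z=(1;w)\in\overline P$.
\end{lemma}

\begin{proof}
Otherwise some wall of $P$ not containing $v_0$ separates $z$ from $P$. Reflection in this wall lowers the first coordinate of $z$, which must remain a positive integer.
\end{proof}

\section{Deciding whether the reflective quotient is elementary}\label{criteria}

We begin with a test for bad vectors. Let $S\subset K\otimes\Q$ be the span of the vectors of norm at most $2$ in $K$, and let $S'$ be its orthogonal complement in $K\otimes\Q$.

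\begin{lemma}\label{test}
Suppose that $w$ is good.
\begin{enumerate}
\item[(a)] The space $S'$ has an orthogonal basis of images of long roots, and no odd prime divides the levels of two of them. If $4\nmid d$, then these levels are odd, so $\dim S'$ is at most the number of odd primes dividing $d$.
\item[(b)] The projections of $2K$ to $S$ and to $S'$ lie in $K$.
\item[(c)] Let $\Lambda=\Lambda'\oplus\Lambda''$ and $w=(tu,w'')$ with $u\in\Lambda'$ primitive. Suppose that $u\perp S$ and $u^\perp\cap\Lambda'\subset S$. If $\mu$ is the greatest common divisor of the coordinates of $w''$, then $|u|^2$ divides $2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each reflection fixing $z$ preserves $S$, so the image of its root lies in $S$ or in $S'$. Thus images of long roots span $S'$.

Suppose that two of these roots, $(x;ay)$ and $(x';a'y')$, meet at angle $\pi/3$. They are conjugate, so $a=a'$, their norm is $2a$, and $a(y,y')-bxx'=1$. Since $bx^2\equiv bx'^2\equiv-2\pmod a$, we get $1\equiv4\pmod a$. Hence $a=3$ and $x'\equiv-x\pmod3$. A third of the sum of the two roots is then a short root with image in $S'$, which is impossible.

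So the root system in $S'$ has only components $A_1$ and $B_2$, and it contains an orthogonal basis. The product of the corresponding reflections is $-1$ on $S'$ and $1$ on $S$. This proves (b).

If an odd prime $p$ divides both $a$ and $a'$, then by \eqref{root} it divides neither $d/a$, $d/a'$ nor $xx'$. So $aa'(y,y')\ne dxx'$, and the roots are not orthogonal. If $4\nmid d$ and $a$ is even, then $b$ and $x$ are odd and $\epsilon=2$, contrary to \eqref{root}. This proves (a).

For (c), choose $y\in K$ with $(y,u)=\mu$. The projection of $y$ to $S'$ has $\Lambda'$-component $\mu u/|u|^2$, and we apply (b).
\end{proof}

Let $w\in\Z^n$ have non-negative entries. Then $\dim S'$ is one less than the number of distinct positive entries. Part (c) says that if $w$ is good and a positive entry occurs exactly $k$ times, then $k$ divides twice the greatest common divisor of the other entries. We denote repeated entries by exponents.

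We next give two conditions under which $H$ is elementary. The first adapts Conway's covering argument \cite{C}. Write the vectors of $U\oplus K$ as $(\lambda;h,l)$, of norm $|\lambda|^2-2hl$. Let $K^+$ be the even sublattice of $K$. A \emph{hole} is a vertex $c$ of the Voronoi cell of $K^+$ at the origin, and its \emph{excess} is $\nu=|c|^2-2$.

\begin{proposition}\label{holes}
Let $L=U\oplus K$. Suppose that for each hole $c$ with $\nu>0$ there are positive integers $m,m^*$ such that $mc\in K$, $m^*c\in K^*$ and $2/(\nu mm^*)\in\Z$. Then $H$ is elementary.
\end{proposition}

\begin{proof}
The vector $\hat c=(c;1,1)$ has norm $\nu$. If $\nu>0$, then its reflection
\[v\mapsto v-\frac{2}{\nu mm^*}\,(v,m^*\hat c)\,m\hat c\]
preserves $L$. Choose $P$ with $z=(0;0,1)\in\overline P$. Any other ideal point of $P$ is represented by a vector $v=(\xi;1,|\xi|^2/2)$, and $(v,e)\le0$ for all roots $e$ with $h>0$.

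Translations of $\xi$ by $K^+$ are induced by automorphisms of $L$ which fix $z$, so they preserve this property. We may therefore assume that $\xi=\sum t_ic_i$ is a convex combination of holes, with all $t_i>0$. The root $(0;1,-1)$ gives $|\xi|^2\ge2$. Also $(v,\hat c_i)\le0$ for each $i$, because $\hat c_i$ either is a positive multiple of a root with $h>0$ or lies in the closed future cone. On the other hand,
\[\sum t_i(v,\hat c_i)=|\xi|^2/2-1\ge0 .\]
Hence $|\xi|^2=2$ and $(\xi,c_i)=2$ for all $i$. These equations determine $\xi$ in the span of the $c_i$. So $P$ has only countably many ideal points, and the limit set of $H$ is among them.
\end{proof}

The second condition uses the method of Borcherds for normalisers of finite parabolic subgroups \cite{B87,B98}; see also \cite{A12b}. Let $M$ be a reflective lattice, with reflection group $W$ and polyhedron $C$. For an elliptic set $X$ of simple roots, let $C_X$ be the corresponding face and $g_X$ the longest element of the group generated by $X$.

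Fix such a set $J$, and suppose that $L$ is a lattice of full rank in $J^\perp$. The mirrors of $W$ cut the hyperbolic space of $L$ into \emph{tiles}. Each face of this tiling is $gC_X$ with $g\in W$, for a unique set $X$, called its \emph{type}. A facet of the tile $gC_{J'}$ has type $X=J'\cup\{s\}$, and the tile on its other side is $gg_XC_{J''}$, where $J''=-g_XJ'$. We call a facet \emph{open} if it does not lie in a mirror of $L$.

\begin{proposition}\label{tiles}
Let $E\supset J$ be a connected parabolic subdiagram. Suppose that every tile of type $J$ which can be reached from $C_J$ through open facets can also be reached through facets whose types lie in $E$. Then $H$ is elementary.
\end{proposition}

\begin{proof}
Choose $P$ meeting the interior of $C_J$. The elements of $H$ which extend to elements of $W$ fixing $J$ pointwise form a subgroup of finite index. Let $h$ be one of them. A generic segment in $P$ joins $C_J$ to $hC_J$ through open facets. Hence $hC_J=gC_J$, where $g$ lies in the group generated by $E$. An element of $W$ which preserves a face fixes it pointwise, so $h=g$ on $J^\perp$. Thus $h$ fixes the isotropic vector of $E$.
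\end{proof}

\section{Results}\label{results}

Let $u_2,u_4,u_6,u_8\in E_8$ be primitive vectors of norms $2,4,6,8$. The roots orthogonal to them form $E_7$, $D_7$, $E_6A_1$, $A_7$. Let $\theta_{12}\in D_{12}^+$ and $\theta_{14}\in(E_7^2)^+$ have norm $3$. Let $\theta_{15}\in A_{15}^+$ and $\theta_{17}\in A_{11}\subset(A_{11}E_6)^+$ have norm $2$. The roots orthogonal to these four vectors form $A_{11}$, $E_6^2$, $A_{13}$, $A_9E_6$. In Table~\ref{bad}, integer entries are coordinates in a summand $\Z^k$ of $\Lambda$.

\begin{table}[h]
\centering
\caption{A bad vector $w_1$ in dimension $r(d)+1$ and a bad vector $w_2$ in dimension $q(d)+1$.}\label{bad}
\begin{tabular}{c|cc||c|cc||c|cc}
$d$&$w_1$&$w_2$&$d$&$w_1$&$w_2$&$d$&$w_1$&$w_2$\\\hline
2&$\theta_{15}$&$\theta_{17}$&7&$(2,1^3)$&$(u_6,1)$&12&$(2,1^8)$&$(u_6,2,1^2)$\\
3&$\theta_{14}$&$(\theta_{15},1)$&8&$(u_6,1^2)$&$(u_4,1^4)$&15&$(2^3,1^3)$&$(2^2,1^7)$\\
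4&$(\theta_{12},1)$&$(\theta_{14},1)$&9&$(2,1^5)$&$(u_8,1)$&16&$(3,2,1^3)$&$(2^3,1^4)$\\
5&$(u_4,1)$&$(u_2,1^3)$&10&$(2,1^6)$&$(u_6,2)$&20&$(3,2^2,1^3)$&$(2^4,1^4)$\\
6&$(u_4,1^2)$&$(u_2,1^4)$&11&$(2^2,1^3)$&$(2,1^7)$&24&$(3,2^3,1^3)$&$(2^5,1^4)$
\end{tabular}
\end{table}

\begin{lemma}\label{tablelemma}
All vectors in Table~\ref{bad} are bad, and each $w_1$ has corank $1$.
\end{lemma}

\begin{proof}
Lemma~\ref{test}(a) deals with the vectors involving $\theta_{15}$ or $\theta_{17}$. Write $\theta_{14}=(\omega,\omega)$ with $\omega\in E_7^*$, and take a root $\alpha\in E_7$ with $(\alpha,\omega)=1$. The projection of $(\alpha,-\alpha)$ to $S$ has order $3$ modulo $S\cap K=E_6^2$, so Lemma~\ref{test}(b) deals with the vectors involving $\theta_{14}$. In all other cases apply Lemma~\ref{test}(c) to $\theta_{12}$, to $u_k$ with $k\ge4$, or to a block of at least three equal entries.

For $w_1$ we have $\dim S'=1$, except when $w_1=(3,2^i,1^3)$. There $\dim S'=2$, and $\sigma=(1,0^i,(-1)^3)\in S'$ is the image of the root $(1;w_1+\sigma)$ of norm $4$.
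\end{proof}

\begin{proposition}\label{elementary}
For each $d$ in Table~\ref{bad}, the group $H_{d,q(d)}$ is elementary.
\end{proposition}

We prove this in the next three subsections. First we note that it gives Theorem~\ref{main} for $n\le q(d)$. The case $d=1$ is in \cite{VK}. For the other $d$, write $r=r(d)$ and $q=q(d)$.

Appending $q-r-1$ zeros to $w_1$ gives a vector of corank $1$. So $H_{d,q}$ is virtually cyclic, and its only limit point is an equivalent vector $z\in\overline P$. By Lemmas~\ref{mono} and~\ref{tablelemma}, $H_{d,n}$ is an infinite subgroup of it for $r<n\le q$. If the subgroup $H_{d,r}$ were infinite, then $z$ would be orthogonal to $v_{r+1},\ldots,v_q$. But $z^\perp/\Z z$ has only $q-r-1$ pairs of unit vectors. Hence $H_{d,r}$ is finite, and so is $H_{d,n}$ for $n\le r$.

\subsection{The cases $d=2,4,5,6,12$}\label{faces}

The \emph{graph} of a reflective lattice has the simple roots of norm $2$ as nodes, joined when their inner product is $-1$. We omit isolated nodes. Put $M_d=U\oplus E_8^2\oplus A_{d-1}$. The following six lattices are reflective, with the stated graphs.

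\begin{center}
\begin{tabular}{l|l|l}
$L_{1,14}$&a path of $13$ nodes, with leaves attached to the 3rd and 11th&\cite{V72}\\
$L_{2,13}$&a path of $13$ nodes, with leaves attached to the 4th and 10th&\cite{V72}\\
$L_{3,13}$&a $12$-cycle, with leaves attached to two opposite nodes&\cite{M11}\\
$L_{1,19}$&the Petersen graph, with each edge subdivided once&\cite{VK,V83}\\
$M_2$&an $18$-cycle, with a leaf attached to every sixth node&\cite{V75}\\
$M_3$&$K_{3,3}$, with each edge subdivided twice&\cite{V83,B98}
\end{tabular}
\end{center}
Non-adjacent nodes are orthogonal, except for the two ends of the path for $L_{2,13}$.

First let $J$ be connected and $L=J^\perp\cap M$. A facet of type $X=J'\cup\{s\}$ lies in a mirror of $L$ if $s\perp J'$, or if $g_X=-1$ on the span of $X$. So an open facet has type $A_m$, $D_{2m+1}$ or $E_6$. We take the following data, with $J\subset E$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
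$L$&$M$&$J$&$E$&possible types of open facets\\\hline
$L_{4,14}$&$L_{1,19}$&$D_5$&$\tilde E_6$&$E_6$\\
$L_{5,10}$&$L_{1,14}$&$A_4$&$\tilde D_{12}$&$A_5$, $D_5$\\
$L_{6,11}$&$L_{2,13}$&$A_2$&$\tilde D_{10}$&$A_3$\\
$L_{12,10}$&$L_{3,13}$&$A_3$&$\tilde A_{11}$&$A_4$
\end{tabular}
\end{center}
In the first row $J$ consists of $v_{i+1}-v_i$, $1\le i\le4$, and $v_0+v_1+v_2+v_3$. Its complement is spanned by $3v_0+v_1+\ldots+v_5$ and $v_6,\ldots,v_{19}$. In the other rows $J$ consists of consecutive roots $v_{i+1}-v_i$. We identify the complement using the fact that $\langle-1,5\rangle$, $\langle-2,3\rangle$ and $\langle-3,4\rangle$ represent $1$.

Form a graph whose vertices are the types of tiles, with an edge from $J'$ to $J''$ for each type $X$ in the last column. In the first row the component of $J$ consists of the three diagrams $D_5$ with a given branch node, and all its edges lie in $E$. In the other rows the types not contained in $E$ form paths, each attached to the rest of the graph at one end only. So a closed walk from $J$ without backtracking stays in $E$, and Proposition~\ref{tiles} applies.

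For $d=2,3$ we take $M=M_d$ and $J$ of type $D_k$, where $k=16+d-n$ and $2\le k\le5$. Here $D_2=A_1^2$ and $D_3=A_3$. The projection $M\to D_k^*$ is onto. For $d=3$ this holds because $D_k$ is primitive and $\det M$ is odd. For $d=2$ we need only $k=2$, and we choose two opposite nodes of the cycle.

Fix a cubic lattice $\Z^k\supset D_k$. Let $L$ be the projection to $J^\perp$ of the set of vectors of $M$ which project into $\Z^k$. This is an odd lattice with even sublattice $N=J^\perp\cap M$, and it has the discriminant bilinear form of $M$. Hence $L\cong L_{d,n}$.

Now let $d=2$ and $n=16$. The type of a tile is a pair of non-adjacent nodes. Facets of types $A_1^3$ and $A_3$ lie in mirrors of roots of $L$ of norms $2$ and $1$. So crossing an open facet moves one of the two nodes along an edge.

Suppose that one node moves from a node $\alpha$ of the cycle to the adjacent leaf, and later returns. Meanwhile the other moves in the tree left by deleting $\alpha$ and the leaf, starting and ending away from the neighbours of $\alpha$. These neighbours are end points of the tree, so after removing backtracking the path avoids them. Each of its steps then commutes with the step to the leaf, as the four tiles around a face of type $A_2^2$ show. Therefore the visit to the leaf can be cancelled without changing the final tile. Repeating this, we can apply Proposition~\ref{tiles} with $E=\tilde A_{17}$.

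\subsection{The case $d=3$}

We prove Theorem~\ref{three}, which includes Proposition~\ref{elementary} for $d=3$. Keep $M=M_3$, $L$, $N$ and $k=19-n$ as above. By \cite{V83} and \cite[\S5]{B98}, the simple roots of $M$ outside its graph have norm $6$, and the reflective quotient of $M$ is the automorphism group $G$ of $K_{3,3}$, of order $72$. Denote the branch nodes by $a_1,a_2,a_3$ and $b_1,b_2,b_3$.

By \eqref{root}, the roots of $L$ have norm $1$, $2$ or $6$. Those of even norm lie in $N$. They are roots of $M$, since $M$ and $L\oplus\Z^k$ agree $3$-adically. A root of norm $1$ plus a unit vector of $\Z^k$ is a vector of norm $2$ in $M$. It follows that $P$ is a union of tiles. It also follows that a face of type $X\supset J'$ lies in a mirror of $L$ if and only if
\begin{itemize}
\item[($*$)] the root system of $X$ has a root orthogonal to $J'$, or a root of norm $2$ projecting to a unit vector of the cubic lattice of $J'$.
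\end{itemize}
For $k=4$ the cubic lattice corresponds to a marked arm of $D_4$, and we regard this marking as part of the type of a tile.

An element of $\Theta$ fixes or exchanges the two glue classes of $N$ which correspond to the spinor classes of $D_k$. So it extends to $M$ by an automorphism of $\Z^k$, uniquely up to the Weyl group of $D_k$. This defines a homomorphism $H\to G$. Conversely, suppose that $\pi\in G$ takes the type of a tile $gC_{J'}\subset P$ to the type of a tile $g'C_{J''}\subset P$. Then $g'\pi g^{-1}$ restricts to the unique element of $H$ over $\pi$ which takes the first tile to the second.

Let $Z$ be the cell complex dual to the tiling of the interior of $P$. It is contractible, and the stabiliser in $H$ of a cell is isomorphic to the stabiliser in $G$ of its type.

\medskip\noindent\emph{Dimensions $14$ and $15$.} In both cases the type of a tile is a branch node with one distinguished arm, and $G$ is transitive on these types. By ($*$), each tile has two open facets, obtained by lengthening one of the other two arms. Since $H$ is infinite, the tiles of $P$ form a line.

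Take the type given by $a_1$ and the arm towards $b_1$. Its stabiliser is generated by $(b_2b_3)$, which reverses the line, and $(a_2a_3)$, which fixes it. So $H$ is an extension of $D_\infty$ by the group generated by a lift of $(a_2a_3)$. All tiles of $P$ have the same branch node $a_1$, so $H$ acts on $\{a_2,a_3\}$. This action splits the extension, and $H\cong D_\infty\times\Z_2$.

\medskip\noindent\emph{Dimension $16$.} Here $J'=A_3$. Condition ($*$) holds if $X$ is disconnected or contains a diagram $D_4$, $A_5$ or $D_5$ containing $J'$. It fails for $X=A_4$. So $Z$ is a tree.

There are two orbits of vertices, according as the middle node of $A_3$ is a branch node or not, and both have stabiliser $\Z_2^2$. One orbit of edges joins the two kinds, with stabiliser conjugate to $\langle(a_2a_3)\rangle$. The other orbit corresponds to whole edges of $K_{3,3}$. These edges join vertices of the second kind and are inverted, and their stabiliser is the dihedral group $\mathcal D$ of order $8$. Hence
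\[H\cong\Z_2^2*_{\Z_2}\Z_2^2*_{\Z_2^2}\mathcal D\cong\Z_2^2*_{\Z_2}\mathcal D .\]
The amalgamated involution $(a_2a_3)$ is not central in $\mathcal D$, so this group is $T(2,4,\infty)$.

\medskip\noindent\emph{Dimension $17$.} If the two nodes of $J'$ lie in one component of $X$, then the sum of the roots between them satisfies ($*$). So ($*$) fails exactly when $X$ has two components, each of type $A_1$ or $A_2$ and containing one node of $J'$. Thus $Z$ is the universal cover of the square complex $Y$ whose cells are the unordered pairs of closed cells of the graph at distance at least $2$. The group $H$ consists of all lifts of elements of $G$.

Let $Y_0\subset Y$ consist of the pairs of points lying in disjoint closed cells of $K_{3,3}$. We claim that $Y$ collapses onto $Y_0$. Parametrise two edges of $K_{3,3}$ with a common end by $[0,3]$, starting from that end. Then $Y$ meets $[0,3]^2$ in the union of the squares $[i,i+1]\times[j,j+1]$ with $i+j\ge2$. This staircase collapses onto the two sides lying in $Y_0$ together with the segments $[2,3]\times\{0\}$ and $\{0\}\times[2,3]$. These segments account for all pairs on a single edge, and they in turn collapse into $Y_0$. So $H$ is the group of lifts of $G$ to the universal cover of $Y_0$.

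As observed by Abrams \cite{Ab}, $Y_0$ is a closed surface. It has $18$ squares, with six around each vertex $\{a_i,a_j\}$ or $\{b_i,b_j\}$ and four around each vertex $\{a_i,b_j\}$. The diagonals cut it into $72$ triangles, which $G$ permutes simply transitively. The reflections in the sides of these triangles belong to $G$. Indeed, for the square $\{a_1b_1,a_2b_2\}$ the reflections in the diagonals are $(a_1a_2)(b_1b_2)$ and $(a_1b_2)(a_2b_1)(a_3b_3)$, and the reflection in the side $\{a_1b_1,a_2\}$ is $(b_2b_3)$. There are $4$, $8$ and $12$ triangles around the three kinds of vertex. Therefore $H\cong T(2,4,6)$.

\medskip\noindent\emph{Dimensions $n\ge18$.} The unimodular lattice $\Lambda=(D_6^3)^+$ has no unit vectors. It contains a vector $w$ whose three components are unit vectors of $\Z^6$. The vectors of norm $2$ orthogonal to $w$ form $D_5^3$. The image $\rho$ of a long root would satisfy $\rho\equiv\pm w\pmod{3\Lambda}$, and then $(\rho\mp w)/3$ would be a unit vector. So $w$ has corank $2$, and $\Z^2\subset H_{3,18}$. Lemma~\ref{mono} completes the proof of Theorem~\ref{three}.\qed

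\subsection{The cases $d=7,8,9,10,11,15,16,20,24$}

Let $w$ be $w_1$ followed by $j=q-r-1\ge1$ zeros. Since $w$ is primitive and $K$ is odd, $L\cong U\oplus K$. We verify the hypothesis of Proposition~\ref{holes}.

For $y\in K$, let $k$ be the sum of its coordinates at the places where $w$ has entry $2$; for $d=8$ let $k=(y,u_6)$. The value of $k$ divides $K^+$ into layers $Q+k\gamma+k\eta$, where $\eta\perp Q$ has norm $\kappa$. The data are as follows. Here $D_1=2\Z$, and $[v]$ is the class of a unit vector modulo $D_j$.

\begin{center}
\begin{tabular}{c|c|c|c}
$w_1$&$Q$&$\gamma$&$\kappa$\\\hline
$(2^i,1^l)$&$A_{i-1}\oplus A_{l-1}\oplus D_j$&$([1],[-2],[v])$&$1/i+4/l$\\
$(3,2^i,1^3)$&$A_{i-1}\oplus A_2\oplus\Z\sigma\oplus D_1$&$([1],[1],\sigma/2,[v])$&$1/i+1/3$\\
$(u_6,1^2)$&$E_6\oplus A_1\oplus A_1\oplus D_1$&$([1],[1],[1],[v])$&$2/3$
\end{tabular}
\end{center}

Consider the affine reflection group generated by the translations in $Q$, the Weyl groups of the summands and the sign changes of $\Z^j$. It preserves each layer. Its alcove $\Delta$ is the product of the usual alcoves of the summands of types $A$ and $E$, the segment $[0,\sigma/2]$ if present, and the simplex with vertices $0$, $(1,0^{j-1})$ and $((\frac12)^m,0^{j-m})$ for $2\le m\le j$.

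Each coset $Q+k\gamma$ contains one vertex $\gamma_k$ of $\Delta$. For $\xi\in\Delta$ put $\delta_k=|\xi-\gamma_k|^2$. The squared distance from $\xi+t\eta$ to layer $k$ is $\delta_k+\kappa(t-k)^2$. Hence the point over $\xi$ equidistant from layers $k$ and $k+h$ has excess
\begin{equation}\label{excess}
\nu=\frac{h^2\kappa}{4}+\frac{\delta_k+\delta_{k+h}}{2}+\frac{(\delta_k-\delta_{k+h})^2}{4h^2\kappa}-2 .
\end{equation}

The function $\ell_k=2\delta_k-\delta_{k-1}-\delta_{k+1}-2\kappa$ is affine on $\Delta$. We shall see that $\ell_k+\ell_{k+1}\le0$ in all cases. The sequence $\delta_k+\kappa k^2$ therefore becomes convex when the terms with $\ell_k>0$ are deleted. So, up to a shift of $k$, the Voronoi cells in $\Delta\times\R\eta$ have two kinds of wall. One is the bisector of layers $0,1$ over $\Delta_1=\{\ell_0\le0,\ \ell_1\le0\}$. The other is the bisector of layers $-1,1$ over $\Delta_2=\{\ell_0\ge0\}$. Every hole is equivalent to a vertex of one of these walls.

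\medskip\noindent\emph{The vectors $(2^i,1^l)$.} The vertices of the alcove of $A_{m-1}$ have squared distances $s(m-s)/m$, $0\le s<m$, from the origin. For $d=7,9,10,11,15$, the summands of type $A$ contribute at most $\frac23,\frac85,\frac43,\frac53,\frac43$ respectively to $2\delta_0-\delta_{-1}-\delta_1$, and $D_j$ contributes at most $2$. Thus $\ell_k\le0$ everywhere, and we need only evaluate \eqref{excess} with $h=1$ at the vertices of $\Delta$.

The summand $D_j$ contributes $(0,1)$, $(1,0)$ or $(\frac m4,\frac m4)$, $2\le m\le j$, to $(\delta_0,\delta_1)$. Table~\ref{one} gives the other contributions and all the sums with $\nu>0$.

\begin{table}[h]
\centering
\caption{The pairs $(\delta_0,\delta_1)$, up to order.}\label{one}
\begin{tabular}{c|c|c|l|l}
$d$&$j$&$\kappa$&summands of type $A$&sums with $\nu>0$, followed by $\nu$\\\hline
7&4&$\frac73$&$(0,\frac23),(\frac23,\frac23)$&$(\frac53,\frac53)$: $\frac14$\\
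9&2&$\frac95$&$(0,\frac65),(\frac45,\frac45),(\frac45,\frac65)$&$(0,\frac{11}5),(\frac45,\frac{11}5)$: $\frac29$\\
10&1&$\frac53$&$(0,\frac43),(\frac56,\frac56),(\frac56,\frac32),(\frac43,\frac43)$&$(0,\frac73),(\frac43,\frac73)$: $\frac25$;\ \ $(\frac56,\frac52)$: $\frac12$;\ \ $(\frac32,\frac{11}6)$: $\frac1{10}$\\
11&2&$\frac{11}6$&$(0,\frac76),(\frac12,\frac23),(\frac23,\frac76)$&$(0,\frac{13}6),(\frac23,\frac{13}6)$: $\frac2{11}$\\
15&2&$\frac53$&$(0,\frac43),(\frac23,\frac23),(\frac23,\frac43),(\frac43,\frac43)$&$(0,\frac73),(\frac43,\frac73)$: $\frac25$;\ \ $(\frac23,\frac73)$: $\frac13$;\ \ $(\frac{11}6,\frac{11}6)$: $\frac14$
\end{tabular}
\end{table}

\medskip\noindent\emph{The cases $d=8,16,20,24$.} Here $\Delta$ is the product of a box and the alcove $\Delta'$ of $E_6$, $A_2$, $A_2$, $A_2^2$ respectively. The points $\gamma_k$ have period $3$ in $\Delta'$, and they alternate between two opposite corners of the box. Let $\delta'_k$ be the contribution of $\Delta'$ to $\delta_k$. Then $\ell_0+\ell_1=\delta'_0+\delta'_1-2\delta'_{-1}-4\kappa$, which is non-positive by Table~\ref{two}.

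Let the box have squared sides $\beta_i$ and coordinates $t_i\in[0,1]$ measured from $\gamma_1$. Put $p=\sum\beta_it_i$ and $o=\sum\beta_it_i^2\le p$. Then $\Delta_2$ is given by $p\le p_0$, and over $\Delta_2$ the excess is $\nu=\nu_0+o$, where
\[p_0=\frac{2\delta'_0-\delta'_{-1}-\delta'_1+2\sum\beta_i-2\kappa}{4},\qquad
\nu_0=\kappa+\frac{\delta'_{-1}+\delta'_1}{2}+\frac{(\delta'_{-1}-\delta'_1)^2}{16\kappa}-2 .\]

\begin{table}[h]
\centering
\caption{The vertices of $\Delta'$, up to exchanging $\delta'_{-1}$ and $\delta'_1$.}\label{two}
\begin{tabular}{c|c|c|c|c|c|c}
$d$&$\kappa$&$(\beta_i)$&$(\delta'_{-1},\delta'_0,\delta'_1)$&$p_0$&$\nu_0$&$\nu>0$\\\hline
8&$\frac23$&$(\frac12,\frac12,1)$&$(\frac43,0,\frac43)$&$0$&$0$&\\
&&&$(\frac43,\frac43,0)$&$1$&$-\frac12$&$\frac12,\ \frac14$\\
&&&$(\frac56,\frac12,\frac56)$&$\frac12$&$-\frac12$&\\
&&&$(\frac56,\frac56,\frac12)$&$\frac34$&$-\frac{21}{32}$&\\
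&&&$(\frac23,\frac23,\frac23)$&$\frac23$&$-\frac23$&\\\hline
16&$\frac43$&$(1,1)$&$(\frac23,0,\frac23)$&$0$&$0$&\\
&&&$(\frac23,\frac23,0)$&$\frac12$&$-\frac5{16}$&\\\hline
20&$\frac56$&$(\frac12,1,1)$&$(\frac23,0,\frac23)$&$\frac12$&$-\frac12$&\\
&&&$(\frac23,\frac23,0)$&$1$&$-\frac45$&$\frac15$\\\hline
24&$\frac23$&$(1,1)$&$(\frac43,0,\frac43)$&$0$&$0$&\\
&&&$(\frac43,\frac23,\frac23)$&$\frac12$&$-\frac7{24}$&\\
&&&$(\frac43,\frac43,0)$&$1$&$-\frac12$&$\frac12$\\
&&&$(\frac23,\frac43,\frac23)$&$1$&$-\frac23$&$\frac13$
\end{tabular}
\end{table}

There are three kinds of vertex to check.
\begin{enumerate}
\item Vertices of $\Delta_2$ over a vertex of $\Delta'$. These are corners of the box with $o=p\le p_0$, or points on an edge of the box with $p=p_0$ and $o=p_0-\beta_it_i(1-t_i)$. The last column of Table~\ref{two} lists the positive values of $\nu$. They all occur at corners, except $\nu=\frac14$, which occurs at the midpoint of the $D_1$ side.
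\item Vertices of $\Delta_2$ over an interior point of an edge of $\Delta'$. The value of $p$ at a corner must then lie strictly between the values of $p_0$ at the ends of the edge. This happens only for $d=8$ and $p=\frac12$, on edges from the first listed vertex to vertices of the second, fourth and fifth kinds. The points lie at $\frac12$, $\frac23$ and $\frac34$ of the way along, and each has $\nu=-\frac18$.
\item Vertices of $\Delta_1$. Those with $\ell_0=0$ or $\ell_1=0$ are vertices of $\Delta_2$ or its shift. The others are vertices of $\Delta$ with $\ell_0,\ell_1<0$. Up to order, $(\delta_0,\delta_1)$ is $(\frac32,\frac{11}6)$, $(\frac53,\frac53)$ or $(\frac{11}6,\frac{11}6)$ for $d=8$; it is $(1,\frac53)$ or $(\frac53,\frac53)$ for $d=16$; it is $(\frac32,\frac53)$ for $d=20$; and it is $(\frac53,\frac53)$ for $d=24$. In each case \eqref{excess} gives $\nu\le0$.
\end{enumerate}

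\medskip\noindent\emph{The holes of positive excess.} Let $c$ be one of the holes with $\nu>0$ found above, measured from a nearest point of $K^+$. It is equally near a vector $\lambda\in K^+$ of an adjacent layer, so $(c,\lambda)=|\lambda|^2/2\in\Z$. It has integral products with the summands of $Q$ other than $D_j$. Its $\Z^j$-coordinates are integers if $\nu\ne\frac14$, and lie in $\frac12\Z$ if $\nu=\frac14$. Since $K$ is generated by $\lambda$, $Q$ and $\Z^j$, we have $c\in K^*$ in the first case and $2c\in K^*$ in the second.

Now $K^*/K=\Z/d$, and the class $x$ has norm $-x^2/d$ modulo $1$. Suppose that $\nu\ne\frac14$. For every pair $(d,\nu)$ in the tables, $m=2/\nu$ is an integer, and the congruence $-x^2/d\equiv\nu\pmod1$ implies $d\mid mx$. So we take this $m$ and $m^*=1$. If $\nu=\frac14$, then $d=7$, $8$ or $15$. The vector $2c$ has norm $9$, so its class satisfies $d\mid x^2$, and hence $4c\in K$. We take $m=4$ and $m^*=2$.

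Proposition~\ref{holes} now applies, and Proposition~\ref{elementary} is proved.\qed

\section{No further examples}\label{nomore}

By Lemma~\ref{mono}, the next two propositions complete the proof of Theorem~\ref{main}.

\begin{proposition}
For $d$ in Table~\ref{answer}, the group $H_{d,q(d)+1}$ is not elementary.
\end{proposition}

\begin{proof}
It is enough to find two inequivalent bad vectors. For $d>1$ take $w_2$, and $w_1$ followed by $q-r\ge1$ zeros. The lattice $K$ has unit vectors for the latter but not for the former. For $d=1$ take for $K$ the two unimodular lattices of rank $19$ with root systems $E_6^3$ and $A_{11}D_7$. Both root systems have rank $18$.
\end{proof}

\begin{proposition}
For $d$ not in Table~\ref{answer}, the group $H_{d,6}$ is not elementary.
\end{proposition}

\begin{proof}
By Lemma~\ref{chamber}, it is enough to find two bad vectors in $\Z^6$, with non-negative entries, which are not permutations of each other. By Lemma~\ref{mono} and induction, we may assume that either $4\nmid d$ or $d/4$ appears in Table~\ref{answer}.

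Suppose first that $4\nmid d$. Call $t\ge1$ \emph{admissible} if $d-3t^2$ is a positive sum of three squares and $d-5t^2$ is not of the form $25s^2$. By the three-square theorem in its primitive form, we can then choose a vector $w=(t,t,t,a,b,c)$ of norm $d$ with $a,b,c\ge0$ and $\gcd(a,b,c)$ a power of $2$.

We apply Lemma~\ref{test}(c) to the entry $t$. If $w$ is good and $t$ occurs three times, then $3\mid\gcd(a,b,c)$. If it occurs four times, then $4\mid d$. If it occurs five times, then $d=5t^2+25s^2$. If it occurs six times, then $d=6$. All these are excluded, so $w$ is bad.

Two admissible values give the same entries only if both are powers of $2$ and $d$ is three times the sum of their squares. For the pairs used below this happens only when $d=15$. We now look for two admissible values.
\begin{enumerate}
\item Let $d\equiv1\pmod4$. Every positive number $d-3t^2$ is a sum of three squares. For $13\le d\le25$ take $t=1,2$. For $d>27$, two of $t=1,2,3$ are admissible unless $d=20+25s^2=45+25s'^2$, that is, unless $d=45$.
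\item Let $d\equiv2\pmod4$. For $d>48$ take $t=2,4$. For $d=14,22,38,46$ take $t=1,2$. This leaves $d=18,26,30,34,42$.
\item Let $d\equiv3\pmod4$. Then $d\ne5t^2+25s^2$. For $t=1,3,5,7$ the number $(d-3t^2)/4$ is $u$, $u-6$, $u-18$, $u-36$ respectively, where $u=(d-3)/4$. Let $d>75$. If $u$ is odd, then at most one of the first three is congruent to $7$ modulo $8$. If $4\mid u$, take $t=3,5$. If $u\equiv2\pmod4$, then $t=1$ is admissible, and so is $t=5$ when $u<46$ and $t=7$ otherwise. For $35\le d\le75$ take $t=1,3$, except for $d=55,63$. For $d=23,55$ take $t=1,2$, and for $d=31,63$ take $t=2,3$. This leaves $d=19,27$.
\end{enumerate}

Table~\ref{rest} treats these remaining values, and all the relevant multiples of $4$ except $40$. The unmarked vectors are bad by Lemma~\ref{test}(c). Those marked $*$ have $\dim S'=2$, while $d$ has only one odd prime factor, so they are bad by Lemma~\ref{test}(a). If the vector marked $\dagger$ were good, then by the same lemma there would be a root of level $3$. Its image would be congruent to $\pm w$ modulo $3$ and have norm at most $6$, so it would be $\pm(1,1,-1,-1,1,1)$. This is not orthogonal to $w$.

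\begin{table}[h]
\centering
\caption{Pairs of bad vectors in $\Z^6$, with zeros omitted.}\label{rest}
\begin{tabular}{c|ll||c|ll}
18&$(2^4,1^2)$&$(3,2^2,1)^*$&42&$(5,2^4,1)$&$(4^2,2^2,1^2)^\dagger$\\
19&$(4,1^3)$&$(3,2^2,1^2)^*$&44&$(5,4,1^3)$&$(4^2,3,1^3)$\\
26&$(3,2^4,1)$&$(4,3,1)^*$&45&$(5,4,1^4)$&$(4^2,2^3,1)$\\
27&$(4,2^2,1^3)$&$(4,3,1^2)^*$&48&$(5,4,2,1^3)$&$(4,3^3,2,1)$\\
28&$(5,1^3)$&$(3^3,1)$&60&$(7,2^2,1^3)$&$(5,4^2,1^3)$\\
30&$(4,2^3,1^2)$&$(3^3,1^3)$&64&$(6,5,1^3)$&$(6,4,3,1^3)$\\
32&$(5,2,1^3)$&$(4,3,2,1^3)$&80&$(8,3,2,1^3)$&$(6,5,4,1^3)$\\
34&$(3^2,2^4)$&$(5,2^2,1)^*$&96&$(8,5,2,1^3)$&$(8,3^3,2,1)$\\
36&$(5,2^2,1^3)$&$(3^3,2^2,1)$&&&
\end{tabular}
\end{table}

Finally let $d=40$ and $w=(4,3,3,2,1,1)$, so that $\dim S'=3$. If $w$ were good, then Lemma~\ref{test}(a) would give two orthogonal roots with images in $S'$ and levels in $\{2,4,8\}$. Level $8$ is excluded by \eqref{root}. At level $2$ the image would be $\pm(0,1,1,0,\pm1,\pm1)$ with the last two signs equal, and this is not orthogonal to $w$. At level $4$ the only possibility is $\pm(0,-1,-1,2,1,1)$. So $z=(1;w)$ is bad.

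The vectors $z'=(1;6,1^4,0)$ and $z''=(1;3^4,2,0)$ also lie in $\overline P$. Each of them splits off a summand $U$. In both cases the complement is $\Z\oplus K_0$, where $K_0$ is the unique overlattice of index $2$ of $A_3\oplus\langle40\rangle$ in which both summands are primitive. Hence $z'$ and $z''$ are $H$-equivalent. But $(z,z')=-7$ and $(z,z'')=-2$, so $H$ does not fix $z$. Therefore $H$ is not elementary.
\end{proof}

\end{document}
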